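# ℓ₀ Low-Rank Approximation by Raising Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Kolev and Woodruff proved that, in expected polynomial time, one can approximate an $m\times n$ matrix from $O(k\log(n/k))$ of its columns with $O(k^2\log(n/k))$ times as many wrong entries as the best rank-$k$ matrix. We give a one-page proof that uses only elementary linear algebra and a counting argument. It proves more: the algorithm is deterministic, works over every field, uses fewer than $2k$ columns, and has ratio at most $5k^2$. Restricted to $k$ columns, the same algorithm has ratio $O(k^2\log(2k))$, so no relaxation of the rank is needed.

## 1. Introduction

Let $\mathbb F$ be a field, let $A\in\mathbb F^{m\times n}$, and let $1\le k\le n$. Write $A_j$ for column $j$, $A_J$ for the columns indexed by $J$, and $\|\cdot\|_0$ for the number of nonzero entries. Put
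$$\mathrm{OPT}=\min_{\operatorname{rank}B\le k}\|A-B\|_0 .$$
This number is also called the rank-$k$ rigidity of $A$. The main theorem of Bringmann, Kolev and Woodruff is the following, where as usual the logarithm is read as being at least 1.

> **Theorem** [5, Theorem 6]. Given $A\in\mathbb R^{m\times n}$ with $m\ge n$, and $k$, one can find in expected $\operatorname{poly}(m,n)$ time a set $J$ of $O(k\log(n/k))$ columns and a matrix $Z$ such that $\|A-A_JZ\|_0\le O(k^2\log(n/k))\cdot\mathrm{OPT}$.

The exponent in the running time does not depend on $k$. Their paper also gives separate sublinear-time algorithms for $k=1$, which we do not treat.

### Previous results and proofs

The proof in [5] follows the sampling scheme of Chierichetti et al. [6]. A recursive argument first shows that some $k$ columns give a $(k+1)$-approximation. Several applications of Markov's inequality then show that $2k$ random columns are likely to fit a constant fraction of the others. The algorithm guesses $\mathrm{OPT}$, samples, removes the fitted columns, and recurses. Fitting is done by a cited algorithm for approximate $\ell_0$ regression [1, 4].

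The simplest previous proof I know is that of Song, Woodruff and Zhong [11], which also covers other loss functions. It improves the ratio to $O(k^2\log k)$, using $O(k\log n)$ columns. It replaces the structural lemma by Cramer's rule and a symmetry argument. It still needs probabilistic coverage estimates, repeated trials, an accounting of errors across $O(\log n)$ rounds, and the cited regression algorithm. Woodruff and Yasuda [12] sharpen this framework for losses of at least linear growth, a class that excludes $\ell_0$.

For output rank at most $k$, the known approximation algorithms take time at least exponential in $k$. They include an $O(k^2)$-approximation over $\mathbb R$ [5], an $O(k)$-approximation over $\mathbb F_2$ [8], and approximation schemes for fixed $k$ over finite fields [2, 9] and over $\mathbb R$ [7]. When $k$ is part of the input, approximation within a factor $\Omega(\log n)$ is NP-hard [7].

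### What is new

**Theorem 1.** For every field and every integer $r\ge k$, a deterministic algorithm using $O(m^3n^2r)$ operations finds a set $J$ of at most $r$ columns and a matrix $Z$ with
$$\|A-A_JZ\|_0\le \frac{r(r+1)(k+1)}{r+1-k}\cdot \mathrm{OPT}.$$
In particular, $r=2k-1$ gives fewer than $2k$ columns and ratio $2(2k-1)(k+1)\le 5k^2$.

This contains the theorem of [5], with both logarithms and the randomness removed. For $r=k$ it gives ratio $k(k+1)^2$, which a slightly finer count improves.

**Theorem 2.** With $r=k$, the same algorithm returns a matrix $A_JZ$ of rank at most $k$ with
$$\|A-A_JZ\|_0\le 2k(k+1)\bigl(1+\ln(2k+2)\bigr)\cdot\mathrm{OPT}.$$

To my knowledge, this is the first $\operatorname{poly}(k)$-approximation that outputs rank at most $k$ in time polynomial in $m$, $n$ and $k$.

| Source | Columns | Ratio (for $k\ge2$) | Time |
|---|---|---|---|
| [5] | $k$ | $O(k^2)$ | $n^{k+1}\operatorname{poly}(m,k)$ |
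| [5] | $O(k\log(n/k))$ | $O(k^2\log(n/k))$ | polynomial, randomized |
| [11] | $O(k\log n)$ | $O(k^2\log k)$ | polynomial, randomized |
| Theorem 1 | $2k-1$ | $5k^2$ | polynomial, deterministic |
| Theorem 2 | $k$ | $O(k^2\log k)$ | polynomial, deterministic |

Our time bound is a larger polynomial than those of the sampling algorithms, and we have not tried to optimize it.

Section 2 is the entire proof of Theorem 1, including the regression routine that the earlier proofs cite. It uses no structural lemma, probability, recursion, or guess of $\mathrm{OPT}$.

**Credit for ideas.** Lemma 3 is known. Approximations of this kind are due to Berman and Karpinski [4], and splitting the rows into independent sets follows Alon, Panigrahy and Yekhanin [1]. Inequality (1) is standard; compare [11, Lemma 2.1]. Scanning in order of increasing tolerance is familiar from clustering [10], and the final count resembles the pricing argument for vertex cover [3]. The new ingredient is the budget algorithm for selecting columns, together with its analysis.

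## 2. Proof of Theorem 1

### Fitting one column

**Lemma 3.** Given a matrix $U$ with $m$ rows and at most $r$ columns, and $b\in\mathbb F^m$, one can deterministically find, in $O(m^2r^2)$ operations, a vector $x=\mathrm{Fit}(U,b)$ with
$$\|b-Ux\|_0\le r\cdot\min_{z}\|b-Uz\|_0 .$$
(If $U$ has no columns, then $Ux=0$.)

*Proof.* For $t=0,1,\dots,m$, let $I_t$ index a maximal linearly independent set among the rows of $U$ outside $I_0\cup\dots\cup I_{t-1}$. This set may be empty, and $|I_t|\le r$. By independence, the equations of $Ux=b$ indexed by $I_t$ have a solution $x_t$. Gaussian elimination finds $I_t$ and $x_t$ in $O(mr^2)$ operations. Return the $x_t$ that violates the fewest equations.

Let $z$ be optimal, and suppose it violates $w\le m$ equations. The $m+1$ sets are disjoint, so there is a first $t$ such that $z$ satisfies all equations in $I_t$. Each earlier set contains an equation violated by $z$. Hence $t\le w$, and $z$ violates at most $w-t$ equations outside the earlier sets.

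Every row outside the earlier sets is spanned by the rows in $I_t$, so $Ux_t$ and $Uz$ agree on it. Therefore $x_t$ violates at most $rt+(w-t)\le rw$ equations. ∎

### The algorithm

Give each column $j$ an integer *budget* $y_j$, initially $0$. Repeat the following *pass*.

> 1. Set $J=\emptyset$. Scan the columns in order of nondecreasing budget, breaking ties by index.
> 2. At column $j$, compute $x=\mathrm{Fit}(A_J,A_j)$. If $\|A_j-A_Jx\|_0>y_j$, *select* $j$ by adding it to $J$. Otherwise record $x$ as the fit of column $j$.
> 3. As soon as $|J|=r+1$, the pass *fails*. Raise $y_j$ by 1 for every $j\in J$, and start a new pass.
> 4. If the scan ends with $|J|\le r$, stop.

Output the final set $J$. Define $Z$ by representing each selected column by itself, and each other column by its fit from the final pass, padded with zeros.

Every column then has error at most its budget. So if $N$ passes failed,
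$$\|A-A_JZ\|_0\le\sum_j y_j=(r+1)N. \tag{$*$}$$

### Counting the failed passes

Fix an optimal matrix $B$ of rank at most $k$. Let $e_j=\|A_j-B_j\|_0$, so that $\sum_je_j=\mathrm{OPT}$.

A linear relation among columns of $B$ also holds in $A$, in every row where none of those columns has an error. That is,
$$B_j=\sum_{i\in I}c_iB_i\quad\Longrightarrow\quad\Bigl\|A_j-\sum_{i\in I}c_iA_i\Bigr\|_0\le e_j+\sum_{i\in I}e_i. \tag{1}$$

Put $K=r(k+1)$. During a pass, call column $j$ *rich* if $y_j\ge Ke_j$, and *poor* otherwise.

**Claim.** *A pass selects at most $k$ rich columns.*

*Proof.* Suppose not, and consider the first $k+1$ rich columns selected. Their counterparts in $B$ are linearly dependent. So one of them, $j$, satisfies $B_j=\sum_{i\in I}c_iB_i$, where $I$ is a set of at most $k$ rich columns selected before $j$.

By richness and the scanning order, $e_i\le y_i/K\le y_j/K$ for all $i\in I\cup\{j\}$. By (1) and Lemma 3, the fit computed for $j$ had error at most
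$$r\cdot(k+1)\cdot\frac{y_j}{K}=y_j.$$
So $j$ was not selected, a contradiction. ∎

Thus each failed pass raises the budgets of at least $r+1-k$ poor columns. Column $j$ can be raised at most $Ke_j$ times while it is poor. Hence
$$(r+1-k)\,N\le\sum_jKe_j=r(k+1)\cdot\mathrm{OPT}.$$
Together with $(*)$, this is the error bound of Theorem 1.

### Running time

We may assume $r<n$, since otherwise we can output all columns. A column with budget $m$ is never selected, so no budget exceeds $m$, and $N\le mn/(r+1)$. Each pass makes at most $n$ calls to Fit. The total is $O(m^3n^2r)$ operations. This proves Theorem 1. ∎

*Remark.* Every linear system solved has entries of $A$ as its coefficients and right-hand side. So the bit complexity is also polynomial over $\mathbb Q$ and over finite fields.

## 3. Proof of Theorem 2

This section is not needed for the theorem of [5]. Run the algorithm with $r=k$, and keep $B$ and $e_j$ as above.

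Consider a failed pass, with budgets taken before the raise. It selects $k+1$ columns. So for some selected $j$, the vector $B_j$ lies in the span of $\{B_i:i\in I\}$, where $I$ is the set of columns selected before $j$. Since $j$ was selected, (1) and Lemma 3 give
$$y_j+1\le k\sum_{i\in I\cup\{j\}}e_i .$$
As $y_i\le y_j$ for $i\in I$, it follows that
$$\sum_{i\in J}\frac{ke_i}{y_i+1}\ge1. \tag{2}$$

For each column $i$, define a nonincreasing function of $t>0$ by
$$f_i(t)=\begin{cases}\min\{1,\;ke_i/t\}&\text{if } t\le(2k+2)\,ke_i,\\[2pt] 0&\text{otherwise.}\end{cases}$$
In each failed pass, charge $f_i(y_i+1)$ to every $i\in J$.

*Each failed pass charges at least $1/2$.* Capping the terms of (2) at 1 keeps their sum at least 1. There are $k+1$ terms, so discarding those below $1/(2k+2)$ loses at most $1/2$. The remaining terms are exactly the charges.

*Each column is charged little.* The budget of a column rises by 1 whenever it is charged. So the total charge to column $i$ is at most
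$$\sum_{t=1}^\infty f_i(t)\le\int_0^\infty f_i(t)\,dt=ke_i\bigl(1+\ln(2k+2)\bigr).$$

Summing over $i$ gives $N\le 2k\bigl(1+\ln(2k+2)\bigr)\mathrm{OPT}$. Now apply $(*)$ with $r=k$. ∎
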